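\documentclass[10pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{plain}
\newtheorem*{known}{Theorem}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{lemma}[defn]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\renewcommand{\P}{\mathbb P}
\renewcommand{\L}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\sA}{\mathcal A}
\newcommand{\sC}{\mathcal C}
\newcommand{\sE}{\mathcal E}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\MGL}{\mathrm{MGL}}
\newcommand{\MSL}{\mathrm{MSL}}
\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\MSpt}{\mathrm{MSp}^{\mathrm{top}}}
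\newcommand{\MU}{\mathrm{MU}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\HGr}{\mathrm{HGr}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\cSH}{\widehat{\mathrm{SH}}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\KMW}{K^{\mathrm{MW}}}
\newcommand{\KM}{K^{\mathrm{M}}}
\newcommand{\et}{\mathrm{et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\colim}{colim}

\title[The algebraic symplectic bordism ring]{Generators and Integral Structure of the Algebraic Symplectic Bordism Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the algebraic symplectic bordism ring $\MSp^*(k)$ of a field of characteristic not $2$. Gigli proved that a quotient of its $\eta$-completed version is polynomial once $2$ and the characteristic are inverted. We show that $\MSp^*(k)[1/2]$ itself is polynomial over $\GW(k)[1/2]$, and that it is spanned by smooth projective varieties with a symplectic twist. We then include the prime $2$. For all fields of odd characteristic and all fields containing $\sqrt{-1}$, we express the integral ring through Milnor--Witt $K$-theory and topological symplectic bordism with its Adams operations. Over a quadratically closed field the answer is the even part of the topological ring. We deduce that the symplectic analogue of Zolotarev's description of $\MSL^*(k)$ is false.
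\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Let $k$ be a field of exponential characteristic $p\ne2$. For a motivic ring spectrum $\sE$, put $\sE^{-n}(k)=\pi_{2n,n}(\sE)(k)$. The model computation is that of algebraic cobordism: $\MGL^*(k)$ is the Lazard ring $\L$ \cite{Hoy,Spi,BH26}. In particular it is polynomial, and it is spanned by smooth projective varieties.

Much less is known about the symplectic cobordism spectrum $\MSp$ of Panin and Walter \cite{PW2}. Bachmann and Hopkins \cite{BH20} showed that the homotopy of $\MSp[\eta^{-1}]$ is polynomial over the Witt ring $W(k)$. Gigli, adapting the method of Levine, Yang and Zhao \cite{LYZ}, treated the $\eta$-completion.

\begin{known}[{\cite[Theorem 6.25]{Gig}}]
Let $k$ be perfect. The quotient of $(\MSp^\wedge_\eta)^*(k)[1/2p]$ by its largest subgroup divisible by all odd primes $\ell\neq p$ is a polynomial ring $\Z[1/2p][y_1,y_2,\dots]$, with $y_d$ of degree $-2d$. Generators are recognised by the Newton numbers $c_{(2d)}$ of their images under $\Phi:\MSp\to\MGL$.
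\end{known}

He also introduced \emph{twisted classes} of smooth projective varieties, recalled in \S\ref{sec:gen}, and used them to construct $\ell$-adic generators. His theorem leaves out the divisible subgroup, the uncompleted ring, the prime $p$, and above all the prime $2$.

For special linear cobordism, Zolotarev \cite[Theorem D]{Zol} found an answer that includes the prime $2$. After inverting $p$, the ring $\MSL^*(k)$ is a fibre product of $\pi_{2*}\mathrm{MSU}$ and a polynomial ring over $W(k)$. One would like a similar result for $\MSp$. The topological symplectic bordism ring $\Omega_*=\pi_*\MSpt$ is itself unknown at $2$, so the aim is a formula in terms of topology.

\subsection*{Strategy and final results}
Our first theorem settles the problem away from $2$. Put $m_d=\ell$ if $d+1$ is a power of an odd prime $\ell$, and $m_d=1$ otherwise. Each ordering $\alpha$ of $k$ gives a real realization $\rho_\alpha:\MSp^{-n}(k)[1/2]\to\pi_n\MU[1/2]$.

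\begin{thm}\label{thm:A}
Let $k$ be any field of characteristic not $2$.
\begin{enumerate}
\item $\MSp^*(k)[1/2]\cong\GW(k)[1/2][y_1,y_2,\dots]$, with $y_d$ of degree $-2d$.
\item This ring is spanned over $\Z[1/2]$ by twisted classes of smooth projective $k$-varieties.
\item Elements $y'_d$ of degrees $-2d$ form a system of polynomial generators if and only if, for all $d$ and all orderings $\alpha$,
\[c_{(2d)}(\Phi_*y_d')\in m_{2d}\,\Z[1/2]^\times,\qquad c_{(d)}(\rho_\alpha y'_d)\in m_d\,\Z[1/2]^\times .\]
\item $(\MSp^\wedge_\eta)^*(k)[1/2]\cong\Z[1/2][y_1,y_2,\dots]\times Q$, where $Q$ is a $\Q$-algebra which is zero exactly when $k$ has no ordering.
\end{enumerate}
\end{thm}

Thus Gigli's divisible subgroup is $Q$. His twisted classes have zero real realization. To prove (2) we supply the missing generators by Weil restriction.

We now turn to the integral ring. Let $\chi:\Gal(k)\to\Z_2^\times$ be the cyclotomic character. The field $k$ is \emph{non-exceptional} if $-1$ is not in the image of $\chi$. This holds for every field of odd characteristic and every field containing $\sqrt{-1}$. Adams operations $\psi^u$, $u\in\Z_2^\times$, act on the $2$-completion of $\MSpt$ (Definition \ref{def:psi}). For $j\ge1$ put
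\[Z_j=\MSpt\wedge(\MU/S^0)^{\wedge(j-1)},\qquad \Omega_{n,j}=\pi_{2n+2j-1}Z_j,\qquad \Omega_{n,0}=\Omega_{2n}.\]
In particular $\Omega_{n,1}=\Omega_{2n+1}$. Let $\eta:\Omega_{n,j}\to\Omega_{n,j+1}$ be multiplication by the Hopf map if $j=0$, and the map induced by the bottom cell $S^2\to\MU/S^0$ if $j\geq1$.

\begin{thm}\label{thm:B}
Let $k$ be non-exceptional.
\begin{enumerate}
\item There is a ring homomorphism $\MSp^*(k)\to\Omega_{2*}$ whose image in degree $-n$ is
\[\{x\in\Omega_{2n}\mid \psi^ux=u^nx\text{ for all $u$ in the image of }\chi\}.\]
In each degree its kernel is killed by a power of $2$. It is an isomorphism if $k$ is quadratically closed.
\item For $k=\F_q$, the kernel in degree $-n$ is $\Omega_{2n+1}/(\psi^q-q^n)\Omega_{2n+1}$.
\item If $k$ contains all $2$-power roots of unity, then
\[\MSp^{-n}(k)\cong\Big(\bigoplus_{j\ge0}\KMW_j(k)\otimes\Omega_{n,j}\Big)\Big/(\eta x\otimes y-x\otimes\eta y).\]
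If moreover $\cd_2k<\infty$, this group is isomorphic to $\bigoplus_{j\ge0}\KM_j(k)\otimes\Omega_{n,j}$.
\item In general, $\MSp^*(k)\otimes\Z_2$ has the explicit presentation of Theorem \ref{thm:pres}, and $\MSp^*(k)$ is the preimage in it of $\L\subset\L\otimes\Z_2$.
\end{enumerate}
\end{thm}

The presentation in (4) involves only the Milnor--Witt $K$-theory of the cyclotomic extensions of $k$ and the topological groups of Proposition \ref{prop:top}. Two simpler statements that one might hope for are false.

\begin{corollary}\label{cor:C}
\begin{enumerate}
\item For $k=\C((t))$ one has $\MSp^{-n}(k)\cong\Omega_{2n}\oplus\Omega_{2n+1}$. The kernel of $\MSp^*(k)\to\Omega_{2*}\times\MSp[\eta^{-1}]^*(k)$ has elements of arbitrarily large order. Hence Zolotarev's fibre product description fails for $\MSp$.
\item The direct sum formula of Theorem \ref{thm:B}(3) fails for infinitely many finite fields.
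\end{enumerate}
\end{corollary}

We do not determine the $2$-primary part over exceptional fields such as $\Q$ and $\R$, and we do not decide whether twisted classes span $\MSp^*(k)$ before $2$ is inverted.

The closest precedent for Theorem \ref{thm:B} is the computation of the completed motivic stable stems of most fields by Bachmann, Burklund and Xu \cite{BBX}. Part (3) is modelled on their tensor product formula. The idea of reaching characteristic zero through a base of small cohomological dimension is also theirs; see \cite{BO} as well. For $\MSp$ one must in addition identify the Galois action, which is non-trivial, and remove the completions. We do the first with the classification of self-equivalences of $\mathbb{HP}^\infty$, and the second with a uniform bound on torsion that comes from the proof of Theorem \ref{thm:A}.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} collects the results we quote. Sections \ref{sec:odd} and \ref{sec:gen} prove Theorem \ref{thm:A}. In \S\ref{sec:top} we compare $\MSp$ with $\MSpt$, and in \S\ref{sec:lift} we transport classes from finite fields to number fields. Section \ref{sec:int} proves Theorem \ref{thm:B} and Corollary \ref{cor:C}.

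\subsection*{Notations and conventions}
All fields have characteristic different from $2$. We work with stable $\infty$-categories, and $\map$ is the mapping spectrum. Ring maps are taken in the homotopy category. Pointed spaces are identified with their suspension spectra. We write $T=S^{2,1}$, $C=\MGL/\one$, $\L_n=\pi_{2n}\MU$ and $\pi_n(X)_j=\pi_{n-j,-j}X$. The $(2,\eta)$-completion of $X$ is $\widehat X$. The category $\cSH(B)$ of complete objects carries the completed smash product and colimits, and we often omit hats inside it. The fundamental ideal of $\GW(k)$ is $I$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Background}
In this section $B$ is the spectrum of a field, or of $\sO_E[1/2]$ for a number field $E$. We use the following results.

\begin{enumerate}
\item[(A)] Over a field, $\pi_n\one=0$ for $n<0$ and $\pi_0\one=\KMW_*$ \cite{Mor}. Finite \'etale schemes are self-dual, which gives transfers. The idempotent $h/2$, where $h=1+\langle-1\rangle$, splits $X[1/2]$ as $X^+\oplus X^-$. The map $\eta$ is zero on $X^+$ and invertible on $X^-$, and $\GW(k)[1/2]=\Z[1/2]\times W(k)[1/2]$. For connective $X$ one has $\pi_0(\MGL\wedge X)=\pi_0(X)/\eta$ \cite{Hoy}.

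\item[(B)] For polynomial generators $a_i$ of $\L$, one has $\MGL/(a_1,a_2,\dots)\simeq H\Z$. The slices of $\MGL$ are $T^w\wedge H\Z\otimes\L_w$, and its effective cover $f_w\MGL$ is very $w$-effective. Over a field, $\pi_{2*,*}\MGL=\L$ and $\pi_{a,b}\MGL=0$ for $a<2b$. Away from the residue characteristics this is \cite{Hoy,Spi}. At the prime $p$ it rests on the recent preprint \cite{BH26}. Without that preprint, all our results hold after inverting $p$.

\item[(C)] The map $H^{a,b}(B,\Z/2^e)\to H^a_\et(B,\mu_{2^e}^{\otimes b})$ is bijective for $a\le b$ and injective for $a=b+1$. Its source is zero for $a>b+\dim B$ and for $b<0$ \cite{Voe,Gei}. So over a field, the cofibre $\kappa$ of $\tau:\Sigma^{0,-1}H\Z/2\to H\Z/2$ has $\pi_0\kappa=\KM_*/2$ and $\pi_n\kappa=0$ for $n\ne0$.

\item[(D)] The $\MGL$-Adams tower of a connective $X\in\SH(B)$ has limit $X^\wedge_\eta$ \cite[Theorem 2.3]{BO}. If $X$ is very effective over a field of finite $\cd_2$, then $X^\wedge_2\to\widehat X$ is an isomorphism on $\pi_{*,*}$ \cite[Theorem 5.1]{BH20}.

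\item[(E)] $\SH(k)^-$ is naturally equivalent to the category of sheaves of $\Z[1/2]$-local spectra on the space of orderings of $k$. For $k=\Q$ the equivalence is given by real points \cite{Bac18}. The real realization of $\MSp$ is $\MU$ \cite[\S4]{BH20}. Hence
\[(\MSp^-)^{-n}(k)\cong W(k)[1/2]\otimes\pi_n\MU ,\]
where $W(k)[1/2]$ is the ring of locally constant $\Z[1/2]$-valued functions of an ordering. Evaluation at $\alpha$ defines $\rho_\alpha$.

\item[(F)] Let $\sE$ be a commutative ring spectrum. Ring maps $\MGL\to\sE$ correspond to classes $x\in\tilde\sE^{2,1}(\P^\infty)$ normalized on the bottom cell. Ring maps $\MSp\to\sE$ correspond to normalized Borel classes $b\in\tilde\sE^{4,2}(\HP^\infty)$. The cohomology of these spaces is then a power series ring on $x$, respectively $b$ \cite{Vez,PW2}. The same holds in topology.
\end{enumerate}

From topology we use that $\MSpt[1/2]$ is a retract of $\MU[1/2]$ \cite{BM}, so that $\Omega_{n,j}$ is a finite $2$-group for $j\geq1$. We also use Milnor's criterion: $c_{(d)}$ identifies the indecomposables of $\L[1/2]$ in degree $d$ with $m_d\Z[1/2]$.

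\subsection{Cellular structures}
A \emph{cell structure} on $Y$ writes it as the colimit of a finite or infinite sequence $0=Y_0\to Y_1\to\cdots$ with $Y_i/Y_{i-1}\simeq T^{w_i}$, where $w_i\to\infty$ in the infinite case. We call the $Y_i$ its \emph{stages}.

\begin{lemma}\label{lem:cells}
$\P^\infty$, $\HP^\infty$, $\MGL$ and $\MSp$ have cell structures. For the last two, the unit is the first cell and all other cells have $w_i>0$.
\end{lemma}

\begin{proof}
For $\P^\infty$ and $\MGL$ use Schubert cells. Next, take a virtual bundle of rank $w$ on the quaternionic Grassmannian $\HGr(r,n)$. By \cite{PW1}, see also \cite[\S4.1]{Gig}, the inclusion of $\HGr(r-1,n-1)$ induces a map of Thom spectra whose cofibre is a Thom spectrum of rank $w+2r$ over $\HGr(r,n-1)$. By induction, every Thom spectrum of rank $w$ over a quaternionic Grassmannian has a finite cell structure with $w_i\ge w$.

Passing to orthogonal complements shows that the inclusion of $\HGr(r,n-1)$ has as cofibre such a Thom spectrum of rank $w+2(n-r)$. This treats $\HP^\infty$. Finally, $\MSp$ is the colimit of Thom spectra of rank $0$ along $\HGr(r,2r)\to\HGr(r,2r+1)\to\HGr(r+1,2r+2)$.
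\end{proof}

\begin{lemma}\label{lem:towers}
Let $Y$ be $\one$ or $\MSp$. Then $\widehat Y$ is obtained from the spectra $\Sigma^{-s}T^w\wedge H\Z/2$, $0\le s\le w$, by finite extensions and three successive limits of towers. Consequently:
\begin{enumerate}
\item if $H^{a,b}(B,\Z/2)=0$ for $a>b$, then $\pi_{a,b}\widehat Y=0$ for $a-b<-3$;
\item if $B=\Spec k$ and $\cd_2k\le d$, then $\pi_{a,b}(Y/2^e)=0$ for $a<-d-3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first tower is the $2$-completed Adams tower of (D). Its layers $\Sigma^{-s}\MGL\wedge C^{\wedge s}\wedge Y$ are sums, of finite type, of spectra $\Sigma^{-s}T^w\wedge\MGL$ with $w\ge s$. The second is the completed slice tower of such a layer, which converges by (B). The third is $H\Z^\wedge_2=\lim_eH\Z/2^e$. Each limit worsens a vanishing bound by at most one. This gives (1), and with (C) and (D) it gives (2).
\end{proof}

\section{The coefficient ring away from $2$}\label{sec:odd}

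We use a motivic version of the idempotent for odd formal group laws; compare Baker and Morava \cite{BM}.

\begin{prop}\label{prop:retract}
The map $\Phi$ exhibits $\MSp^+$ as a retract of the ring spectrum $\MGL[1/2]$. There are polynomial generators $x_i\in\L_i[1/2]$, independent of $k$, such that $\Phi_*$ identifies $(\MSp^+)^*(k)$ with $\Z[1/2][x_2,x_4,\dots]$.
\end{prop}

\begin{proof}
For an orientation $x$ of a ring spectrum in which $2$ is invertible, write $\bar x=[-1](x)$, and call $x$ \emph{odd} if $\bar x=-x$. Put $x'=x\sqrt{-\bar x/x}$. Its square $-x\bar x$ is invariant under $x\mapsto\bar x$, so $x'$ is odd. Moreover $x'=x$ exactly when $x$ is odd.

By (F), $x\mapsto x'$ defines an idempotent ring endomorphism $\epsilon$ of $\MGL[1/2]$. Its image $M$ is a ring spectrum corepresenting odd orientations. The Borel class attached to $x$ is determined by its pullback $-x\bar x$ to $\P^\infty$. This is the same for $x$ and $x'$, so $\epsilon\Phi=\Phi$.

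Let $\sE$ be orientable with $2$ invertible, and fix an odd orientation $x$ with Borel class $b$. The odd orientations of $\sE$ are the odd series $g(x)=x+\cdots$. The Borel classes are the series $f(b)=b+\cdots$. Restriction along $\MSp\to M$ sends $g$ to the series $f$ with $f(x^2)=g(x)^2$, and this is a bijection. The smash product is the coproduct of commutative ring spectra, so the Yoneda lemma gives $\MGL\wedge\MSp[1/2]\simeq\MGL\wedge M$. Thus the cofibre of $\MSp^+\to M$ is connective, $\MGL$-acyclic and killed by $\eta$. By (A), applied over the prime field, it is zero.

The image of $\epsilon_*$ on $\L[1/2]$ classifies formal group laws with $[-1](x)=-x$. Rationally these are the laws with odd logarithm, so the image has one rational generator in each even degree and no others. Hence $\epsilon_*$ acts on the indecomposables of degree $i$ as $1$ for $i$ even and as $0$ for $i$ odd. Take $x_i=\epsilon_*a_i$ for $i$ even and $x_i=a_i-\epsilon_*a_i$ for $i$ odd.
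\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1), (3), (4)]
By Proposition \ref{prop:retract} and (E), the plus and minus parts are polynomial over $\Z[1/2]$ and $W(k)[1/2]$, each with one generator in every degree $-2d$. This is (1). Milnor's criterion, applied to both parts, gives (3).

The map $\eta$ is invertible on the fibre of $\MSp\to\MSp^\wedge_\eta$, so these two spectra have the same plus part. Let $Q$ be the minus part of $(\MSp^\wedge_\eta)^*(k)[1/2]$. For an odd prime $\ell$ we have $\MSp^\wedge_\eta/\ell=(\MSp/\ell)^\wedge_\eta=(\MSp/\ell)^+$, so $\ell$ is invertible on $Q$. If $k$ has no ordering, then $W(k)[1/2]=0$ and $Q=0$. If $k$ has an ordering, the signature shows that $1-\langle-1\rangle$ has order at least $2^{N-1}$ in $\pi_{0,0}(\MSp/\eta^N)=\GW(k)/I^N$. It therefore has infinite order in $\pi_{0,0}\MSp^\wedge_\eta$, and gives a non-zero element of $Q$.
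\end{proof}

The next lemma will allow us to undo completions.

\begin{lemma}\label{lem:bound}
Let $k_0$ be a field without orderings and let $n\in\Z$. There is an integer $c$ such that, for every extension $k/k_0$, the number $2^c$ kills the kernel of $\Phi_*:\MSp^{-n}(k)\to\L_n$ and all groups $\pi_n(\MSp)_j(k)$ with $j<-n$. Moreover
\[\pi_{a,b}(\MSp^\wedge_2)(k)=\pi_{a,b}(\MSp)(k)\otimes\Z_2\qquad(a\le2b),\]
and $\MSp^{-n}(k)$ is the preimage of $\L_n$ under $\MSp^{-n}(k)\otimes\Z_2\to\L_n\otimes\Z_2$.
\end{lemma}

\begin{proof}
Work first over the prime field. Proposition \ref{prop:retract} gives $\sigma:\MGL\to\MSp[1/2]$ with $\sigma\Phi=h/2$. Choose stages $Y\to\MSp$ and $Y'\to\MGL$ that are isomorphisms on $\pi_n$ over all fields, and such that $\Phi|_Y$ factors through $Y'$. Both stages are compact. So for large $e$ the map $2^{e+1}\sigma|_{Y'}$ lifts to $\MSp$, in such a way that $Y\to Y'\to\MSp$ is $2^eh$ times the inclusion.

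Hence $2^eh$ kills the kernel of $\pi_n\Phi$ over every field. Since $h-2$ is $2$-power torsion in $\GW(k_0)$, the first claim follows from (B). The second follows from the first. The last holds because $\ker\Phi_*$ is a $2$-group of bounded exponent and, by Proposition \ref{prop:retract}, $\coker\Phi_*$ has no odd torsion.
\end{proof}

For the same reason, $\Omega_{2n}$ is the preimage of $\L_n$ in $\Omega_{2n}\otimes\Z_2$.

\section{Constructing symplectic bordism classes}\label{sec:gen}

We recall \cite[Definitions 6.6, 6.7]{Gig}, with the virtual bundle normalized to rank zero.

\begin{defn}
Let $f:Y\to\Spec k$ be smooth and projective of dimension $n$. A \emph{symplectic twist} consists of a virtual symplectic bundle $v$ of rank $0$ and an isomorphism $\vartheta:\Sigma^{n-T_Y}\one_Y\simeq\Sigma^v\one_Y$ in $\SH(Y)$. Its \emph{twisted class} is the composite
\[T^n\longrightarrow f_\#\Sigma^{n-T_Y}\one_Y\xrightarrow{\ \vartheta\ }f_\#\Sigma^v\one_Y\longrightarrow\MSp\]
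of the dual of $f$, the twist, and the Thom class of $v$.
\end{defn}

For a vector bundle $V$ one has $\Sigma^V\one\simeq\Sigma^{V^\vee}\one$ \cite[Proposition 2.2]{Ron}. So if $T_Y-n=2\xi$ in $K_0(Y)$, then $Y$ has a twist with $v=-\mathrm H(\xi)$, where $\mathrm H(\xi)=\xi+\xi^\vee$ is hyperbolic. We may add to $v$ any virtual symplectic bundle whose class in $K_0(Y)$ is zero.

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Twisted classes are closed under products and under multiplication by $\langle a\rangle$ for $a\in k^\times$. Their span is therefore a $\GW(k)[1/2]$-subalgebra. It suffices to show, over the prime field, that it surjects onto the indecomposables of the plus part and of the minus part.

\emph{The plus part.} Let $d\geq2$ be even and $\ell$ an odd prime. Following Stong, \cite[Theorem 6.14]{Gig} gives a smooth $d$-dimensional intersection $X_{d,\ell}$ of two divisors of multidegree $(1,\dots,1)$ in a product of odd-dimensional projective spaces, such that
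\begin{equation}\label{eq:stong}
\nu_\ell\big(\deg c_{(d)}(T_{X_{d,\ell}})\big)=\nu_\ell(m_d).
\end{equation}
Here $\nu_\ell$ is the $\ell$-adic valuation. The degree is $-2$ times a multinomial coefficient independent of the field, so \eqref{eq:stong} holds for $\ell=p$ too. Over a finite field, Bertini's theorem provides $X_{d,\ell}$ over an extension of $2$-power degree. Regarding it over the ground field preserves \eqref{eq:stong}. By \cite[Proposition 6.22]{Gig}, the Newton number of its twisted class is this degree up to sign. As $\ell$ varies, these numbers generate $m_d\Z[1/2]$.

\emph{The minus part.} We may assume $k=\Q$. By (E), we need for each $d\ge1$ twisted classes of dimension $2d$ whose real realizations have Newton numbers generating $m_d\Z[1/2]$.

A symplectic bundle $v$ on $Y$ gives a complex bundle $v_\R$ on $Y(\R)$, because $U(r)$ is a maximal compact subgroup of $\mathrm{Sp}_{2r}(\R)$. Changing the sign of the form conjugates $v_\R$, and $\mathrm H(V)_\R=V(\R)\otimes\C$. Suppose that $Y(\R)$ is connected. The dual of $f$ then realizes to a generator of the top homology of the Thom spectrum. So for any $\vartheta$, the realization of the twisted class has Newton number
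\begin{equation}\label{eq:number}
\pm\langle c_{(d)}(v_\R),[Y(\R)]\rangle .
\end{equation}

Let $X=X_{d,\ell}$ for $d$ even and $X=\P^d$ for $d$ odd, both over $\Q(i)$. The Euler and normal sequences give $T_X-d=2\xi$ for some $\xi\in K_0(X)$. Let $Y=\Res X$ be the Weil restriction to $\Q$. Then $Y(\R)=X(\C)$ is connected, and $T_Y-2d=2\Res\xi$. So $Y$ has a twist with $v_0=-\mathrm H(\Res\xi)$, and $(v_0)_\R=-\xi-\bar\xi$. For $d$ even, \eqref{eq:number} equals $\pm\deg c_{(d)}(T_X)$, and \eqref{eq:stong} finishes the argument.

For $d$ odd, $c_{(d)}(\xi+\bar\xi)=0$. Consider the rank two bundle
\[U=\Res\sO(2)\otimes(\det\Res\sO(1))^{-1}.\]
Its determinant is trivial over $\Q(i)$, hence over $\Q$, so $U$ has a symplectic form $\omega$. The complex line bundle $(U,\omega)_\R$ on $\C\P^d$ is $\sO(\pm2)$. Take
\[v=v_0+(U,\omega)-(U,-\omega).\]
This has the same class in $K_0(Y)$ as $v_0$, so it is part of a twist. Now \eqref{eq:number} equals $\pm2^{d+1}$, which is a unit.
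\end{proof}

\section{Comparison with topological symplectic bordism}\label{sec:top}

\subsection{Adams operations}
For $u\in\Z_2^\times$, the $2$-completions of $\C\P^\infty$ and $\mathbb{HP}^\infty$ have self-equivalences $f_u$ of degree $u$ and $u^2$ on the bottom cell. A self-equivalence is determined up to homotopy by this degree. For $\mathbb{HP}^\infty=BSU(2)$ this is due to Mislin; see \cite{JMO} for the $2$-complete statement.

\begin{defn}\label{def:psi}
The ring automorphisms $\psi^u$ of $\MU^\wedge_2$ and $(\MSpt)^\wedge_2$ are defined through (F) by
\[\psi^u_*x=u^{-1}f_u^*x,\qquad\psi^u_*b=u^{-2}f_u^*b.\]
They induce $\psi^u$ on $(Z_j)^\wedge_2$. Note that $\psi^{-1}$ is the identity of $(\MSpt)^\wedge_2$.
\end{defn}

Let $\bar k$ be algebraically closed. By rigidity \cite{Bac21}, the $2$-completed \'etale localization of $\SH(\bar k)$ is the category of $2$-complete spectra. This gives a symmetric monoidal realization functor $r$ that preserves colimits. It factors through $\cSH(\bar k)$, since $\eta$ is nilpotent in topology. It sends a smooth variety to the completed suspension spectrum of its \'etale homotopy type, and motivic cohomology to \'etale cohomology. If $X$ is defined over a subfield $k$, then $\mathrm{Aut}(\bar k/k)$ acts on $rX$. We fix a generator of $\Z_2(1)$, and with it an equivalence $rT\simeq S^2$. An automorphism $g$ acts on $rT$ with degree $\chi(g)$.

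\begin{lemma}\label{lem:galois}
The realizations of $\P^\infty$, $\HP^\infty$, $\MGL$, $\MSp$ are the completions of $\C\P^\infty$, $\mathbb{HP}^\infty$, $\MU$, $\MSpt$, compatibly with products, orientation classes and $\Phi$. Up to homotopy, $g$ acts by $f_{\chi(g)}$ on the first two and by $\psi^{\chi(g)}$ on the last two.
\end{lemma}

\begin{proof}
The completed \'etale homotopy types of $B\Gm$ and $B\mathrm{SL}_2$ are those of the corresponding complex groups \cite{Fri}. The classes $c_1$ and $c_2$ are invariant in cohomology with coefficients $\Z_2(1)$ and $\Z_2(2)$. So $g$ acts on these \emph{spaces} with degrees $\chi(g)$ and $\chi(g)^2$, and hence by $f_{\chi(g)}$.

The classes $rx$ and $rb$ give ring maps $\MU\to r\MGL$ and $\MSpt\to r\MSp$. They are isomorphisms on mod $2$ homology, because in each case both sides are polynomial on the classes coming from the projective space. They commute with $\Phi$, as one checks on Borel classes. Finally, $g$ acts by ring maps, and $x:\P^\infty\to T\wedge\MGL$ and $b:\HP^\infty\to T^2\wedge\MSp$ realize to equivariant maps. This is the defining property of $\psi^{\chi(g)}$.
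\end{proof}

\subsection{Bases of cohomological dimension at most one}
Let $q$ be an odd prime power, and let $\Gamma\cong\Z_2$ be the closure of $q^\Z$ in $\Z_2^\times$. Let $\Gamma_m$ be its subgroup of index $2^m$. Put
\[F_m=\F_{q^{2^m}},\qquad E_m=\Q(\mu_{2^\infty})^{\Gamma_m},\qquad S_m=\Spec\sO_{E_m}[1/2].\]
The field $E_m$ is totally imaginary and has one prime above $2$. Its class number is odd, by Weber's theorem. So $\mathrm{Pic}(S_m)/2=0$ and $\mathrm{Br}(S_m)[2]=0$, and $H^a_\et(S_m,\Z/2)=0$ for $a\ge2$.

We consider a base $B$, covers $B_m\to B$, and a free discrete group $\Pi$ acting on a geometric point of $B$, in three cases.
\begin{enumerate}
\item[(a)] $B=B_m$ is the spectrum of an algebraically closed field or of $F_\infty=\bigcup F_m$, and $\Pi=1$.
\item[(b)] $B=\Spec\F_q$, $B_m=\Spec F_m$, and $\Pi=\Z$ is generated by Frobenius.
\item[(c)] $B=S_0$, $B_m=S_m$, and $\Pi$ is free on $g_0,\dots,g_s\in\Gal(E_0)$. We choose these to give a basis of the dual of $H^1_\et(S_0,\Z/2)$, with $\chi(g_0)=q$ and $\chi(g_i)=1$ for $i>0$.
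\end{enumerate}
In each case $H^*_\et(B,\Z/2)=H^*(\Pi,\Z/2)$. The same then holds for $B_m$ and the corresponding subgroup of $\Pi$, because $\F_2[\Gamma/\Gamma_m]$ is an iterated extension of trivial modules.

We now regard $r$ as a functor from $\cSH(B)$ to $2$-complete spectra with $\Pi$-action. Call an object of $\cSH(B)$ \emph{even} if it has a cell structure in which all cells $T^w\wedge B_{m+}$ are allowed. Over $\C$, a comparison of the following kind underlies \cite{Pst}. For algebraic cobordism of fields, see \cite{BBX}.

\begin{prop}\label{prop:ff}
For even $P$ and $Y$, the map $\pi_c\map(P,Y)\to\pi_c\map(rP,rY)$ is bijective for $c\ge0$ and injective for $c=-1$. In case (a) it is bijective for $c=-1$ too. In all cases, a map $rP\to\Sigma rY$ lifts to a map $P\to\Sigma Y$ if it becomes null in $\Sigma r(\MGL\wedge Y)$.
\end{prop}

\begin{proof}
We show that the fibre of $\map(P,Y)\to\map(rP,rY)$ has homotopy only in degrees $\le-2$, and only in degrees $\le-3$ in case (a). This property is stable under limits and extensions. So we may take $P=T^{-w}\wedge B_{m+}$.

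First put $H\Z/2$ in place of $Y$. On $\pi_c$ we get the map $H^{2w-c,w}(B_m,\Z/2)\to H_\et^{2w-c}(B_m,\Z/2)$. By (C), it is bijective for $w\ge1$. For $w=0$ it is injective, with cokernel $H^1_\et$ in degree $c=-1$; this cokernel vanishes in case (a). For $w<0$ the source is zero, and the target lies in degrees $c\le-2$. So the property holds for $H\Z/2$.

The functor $r$ preserves the three limits of Lemma \ref{lem:towers}. Indeed, the first tower realizes to the $\MU$-Adams tower of a connective spectrum, and $r(f_w\MGL)$ is $2w$-connective. The property therefore holds for $Y=\one$, and by duality and extensions for all finite even $Y$. For general $Y$ and fixed $P$ and $c$, neither group changes when $Y$ is replaced by a large stage. On the motivic side this follows from Lemma \ref{lem:towers}(1), first modulo $(2,\eta)$ and then after completion.

For the last claim, such a map factors through $r(C\wedge Y)\to\Sigma rY$. Since $C\wedge Y$ is even, the case $c=0$ applies.
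\end{proof}

\begin{prop}\label{prop:top}
In case (a), $\pi_{2n+j,n+j}(\MSp^\wedge_2)\cong\Omega_{n,j}\otimes\Z_2$ for $j\ge0$, compatibly with $\eta$, and $\MSp^*(B)\cong\Omega_{2*}$ as rings. Over $\F_q$, the ring $R_{*,*}(q)=\pi_{*,*}(\MSp^\wedge_2)(\F_q)$ satisfies
\[R_{2n+j,n+j}(q)\cong\begin{cases}\pi_{2n+j}\fib\big(\psi^q-q^{n+j}\text{ on }(\MSpt)^\wedge_2\big)&j\le0,\\[2pt]
\mathrm{Tors}\ \pi_{2n+2j-1}\fib\big(\psi^q-q^{n+j}\text{ on }(Z_j)^\wedge_2\big)&j\ge1.\end{cases}\]
\end{prop}

\begin{proof}
By (D) we may work in $\cSH(B)$. Over $\F_q$, the spectrum $\map(rT^w,rY)$ is the fibre of $\mathrm{Frob}-q^w$ on $\Sigma^{-2w}rY$. So the statements for $j\le0$ follow from Proposition \ref{prop:ff} and Lemma \ref{lem:galois}. Lemma \ref{lem:bound} then gives the integral ring isomorphism in case (a).

Let $j\ge1$ and $w=n+j$. By (B), the completion of $\MGL\wedge C^{\wedge i}\wedge\MSp$ has $\pi_{a,b}=0$ for $a<2b$. The connecting maps of $\one\to\MGL\to C$ therefore give
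\[\pi_{2w-j,w}\MSp\cong\pi_{2w-1,w}(C^{\wedge(j-1)}\wedge\MSp).\]
The bottom cell of $C$ is attached to $\one$ by $\eta$, which identifies the action of $\eta$. In case (a), Proposition \ref{prop:ff} finishes the proof.

Over $\F_q$, the group is torsion by Lemma \ref{lem:bound}, and it injects into $\pi_{2w-1}$ of the stated fibre. The corresponding group for $\MU\wedge Z_j$ is $\MU_{2w}(Z_j)\otimes\Z_2$, since $\MU_*(Z_j)$ is even and $\psi^q$ acts in degree $2w$ by $q^w$. That group is torsion-free. So every torsion class lifts, by the last claim of Proposition \ref{prop:ff}.
\end{proof}

\section{From finite fields to number fields}\label{sec:lift}

Let $\sC\subset\SH(\F_q)$ be the localizing subcategory generated by the objects $T^w\wedge\Spec F_{m+}$. It contains $\MGL$, $\MSp$ and, by (B), $\kappa$. The chosen generators of $\Z_2(1)$ identify $\mu_{2^\infty}(F_m)$ with $\mu_{2^\infty}(E_m)$. The following is a Galois approximation in the spirit of \cite{BBX}. We construct it directly, because we need it to preserve $\MSp$.

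\begin{prop}\label{prop:G}
There is a symmetric monoidal functor $G:\sC\to\cSH(E_0)$, preserving colimits, with the following properties.
\begin{enumerate}
\item It sends $\Spec F_m$ to $\Spec E_m$ and $\Gm$ to $\Gm$. It preserves restrictions, transfers, $\eta$, and the symbols $[\zeta]$ of $2$-power roots of unity.
\item $G(\MSp)\simeq\MSp$ as ring spectra, compatibly with the realizations to $(\MSpt)^\wedge_2$.
\item $G(\kappa)\simeq\kappa$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct $G$ with values in $\cSH(S_0)$, and then restrict to $E_0$. Let $r$ be the realization of case (c). Let $r'$ be the realization of case (b), followed by inflation along the map $\Pi\to\Z$ that sends $g_0$ to $1$ and the other $g_i$ to $0$.

\emph{Step 1: comparing realizations.} We have $r'(\Spec F_{m+})=r(S_{m+})$. Both realizations of $\Gm$ come from the space $B\Z_2(1)$, on which $\Pi$ acts through $\chi$. This identification respects the multiplication, hence its Hopf construction $\eta$. It also respects the Kummer cocycles of roots of unity, hence the symbols $[\zeta]$.

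Since $\Pi$ is free, two actions on a spectrum are equivalent as soon as each generator acts by homotopic maps. Lemma \ref{lem:galois} thus gives equivalences $r'X\simeq rX$ for $X=\P^\infty,\HP^\infty,\MGL$, which are the identity on underlying spectra. After multiplying by a unit, we may assume that the last one preserves the unit map.

\emph{Step 2: finite even objects.} Let $\sP\subset\cSH(\F_q)$ consist of the finite even objects. It is closed under extensions, smash products and duals. Let $Y'\to Y\to Y''$ be a cofibre sequence in $\sP$, and suppose that $r'Y'\simeq rX'$ and $r'Y''\simeq rX''$ with $X',X''$ finite even. The map $Y''\to\Sigma Y'$ becomes null in $\Sigma\MGL\wedge Y'$, by (B). By Step 1 and Proposition \ref{prop:ff}, its realization lifts to a map $X''\to\Sigma X'$. So the image of the sequence under $r'$ is the realization of a cofibre sequence of finite even objects over $S_0$.

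By induction on cells, $r'$ takes $\sP$ into the image under $r$ of the finite even objects, on which $r$ is fully faithful. Hence $G=r^{-1}r'$ is a symmetric monoidal functor on $\sP$, and it preserves cofibre sequences with terms in $\sP$.

\emph{Step 3: extension to $\sC$.} This is a standard argument with effaceable functors; compare \cite{Pst,SW}. Consider the additive presheaves of spectra on $\sP$, with Yoneda embedding $yY=\tau_{\ge0}\map(-,Y)$. For a cofibre sequence $\sigma:Y'\to Y\to Y''$ in $\sP$, the total cofibre of $y\sigma$ is the discrete presheaf
\[N_\sigma=\coker([-,Y]\to[-,Y'']).\]
The $N_\sigma$ are compact, and the localizing subcategory $\mathcal N$ that they generate is an ideal. Let $\mathcal D$ be the quotient by $\mathcal N$. By Step 2, $G$ extends uniquely to a symmetric monoidal functor on $\mathcal D$ preserving colimits.

Call a discrete presheaf \emph{effaceable} if each section over $P$ vanishes along some map $P'\to P$ with fibre in $\sP$. The $N_\sigma$ are effaceable, and so are sums and subobjects of effaceable presheaves. Every effaceable presheaf is a quotient of a sum of $N_\sigma$'s. It therefore has a resolution by such sums, and lies in $\mathcal N$.

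For $s>0$, a map $P\to\Sigma^sY$ becomes null in $\Sigma^s\MGL\wedge Y$. By connectivity it is already null in $\Sigma^sW\wedge Y$ for some stage $W$ of $\MGL$. So it vanishes along $P\wedge W^\vee\to P$. Thus $[-,\Sigma^sY]$ is effaceable, and $\tau_{<0}\map(-,Y)\in\mathcal N$. Since $\map(-,Y)$ is right orthogonal to $\mathcal N$, it is the localization of $yY$.

The compact generators $yY$ of $\mathcal D$ therefore have the same mapping spectra as in $\cSH(\F_q)$. So $\mathcal D$ is the Ind-completion of the thick subcategory generated by $\sP$. Completion sends the compact objects of $\sC$ into this subcategory. We obtain $G:\sC\to\mathcal D\to\cSH(S_0)$, and $rG\simeq r'$ by uniqueness of extensions.

\emph{Step 4: the properties.} Property (1) follows from Step 1 and the injectivity in Proposition \ref{prop:ff}.

By the same proposition, the equivalence of Step 1 lifts to $\HP^\infty\simeq G(\HP^\infty)$. Composing with $G(b)$ gives a class in $G(\MSp)^{4,2}(\HP^\infty)$. Its value on the bottom cell is a unit, since $r$ detects equivalences of even objects. After normalizing it, (F) gives a ring map $\MSp\to G(\MSp)$. Its underlying realization preserves $b$, so it is the identity. The ring map is therefore an equivalence, which proves (2). In the same way $G(\MGL)\simeq\MGL$ as ring spectra.

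For (3), work over $E_0$ and put $Q_i=G(\MGL/(2,a_1,\dots,a_i))$. Then $Q_0=\MGL/2$, and $Q_i$ is the cofibre of $a_i$ on $Q_{i-1}$. By (B) and induction, the slices of $Q_i$ form the quotient $H\Z/2\otimes\L/(a_1,\dots,a_i)$ of the slices of $Q_0$, and $f_wQ_i$ is $w$-connective. The colimit $G(H\Z/2)$ thus equals its zero slice $H\Z/2$. The only stable operations of bidegree $(0,1)$ on $H\Z/2$ are $0$ and $\tau$. Since $G(\tau)$ realizes to an equivalence, $G(\tau)=\tau$.
\end{proof}

\section{The integral symplectic bordism ring}\label{sec:int}

Let $k$ be non-exceptional. In positive characteristic, take $q=p$ and $k_m=k\otimes_{\F_p}F_m$, and let $G:\sC\to\cSH(k)$ be completed base change. In characteristic zero, the image of $\chi$ is torsion-free, so by Dirichlet's theorem it lies in $\Gamma$ for a suitable prime $q$. Then $E_0\subset k$. We put $k_m=k\otimes_{E_0}E_m$, and let $G$ be the functor of Proposition \ref{prop:G} followed by base change.

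In both cases $G$ has the three properties of Proposition \ref{prop:G}. It induces ring homomorphisms
\[\iota:R_{*,*}(q^{2^m})\to\pi_{*,*}(\widehat{\MSp})(k_m)\]
compatible with restrictions and transfers. Up to the end of the proof of Proposition \ref{prop:kun} we assume that $k$ is finitely generated, so that $d=\cd_2k$ is finite.

\subsection{The cyclotomic tower}
Let $k_\infty=\colim k_m$. For related results on Galois cohomology in cyclic towers, see \cite{Kahn,LMSS}.

\begin{lemma}\label{lem:perm}
The $\Gamma$-module $V=H^j(k_\infty,\Z/2)$ is a filtered colimit of finite sums of the modules $\F_2[\Gamma/\Gamma_m]$.
\end{lemma}

\begin{proof}
Put $D=H^j(k_\infty,\Q_2/\Z_2(j))$ and $D_m=D^{\Gamma_m}$. By (C), $H^i(-,\Q_2/\Z_2(i))=\KM_i\otimes\Q_2/\Z_2$ is divisible. Twists are trivial over $k_\infty$, so $V=D[2]$. Since $\Gamma_m$ has cohomological dimension one, $D_m$ is a quotient of $H^j(k_m,\Q_2/\Z_2(j))$, and is divisible.

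Let $\gamma$ generate $\Gamma$. Put $t=\gamma-1$ and $V_m=D_m[2]=\ker(t^{2^m}|_V)$. The group $D_{m+1}/D_m$ is a divisible torsion module over the discrete valuation ring $\Z_2[\gamma]/(\gamma^{2^m}+1)$. Its $2$-torsion, which is $V_{m+1}/V_m$, is therefore free over $\F_2[t]/t^{2^m}$.

Each $V_N$ is a direct sum of modules $\F_2[t]/t^l$ with $l\le2^N$. A summand with $2^m<l<2^{m+1}$ would give a non-free summand of $V_{m+1}/V_m$. So every $l$ is a power of $2$. Finally, $\F_2[t]/t^{2^m}=\F_2[\Gamma/\Gamma_m]$ and $V=\bigcup V_N$.
\end{proof}

Let $\sA$ be the full additive subcategory of the homotopy category of $\sC$ generated by the objects $\Gm^{\wedge j}\wedge\Spec F_{m+}$, $j\in\Z$. By (A), its morphism groups are the groups $\KMW_*(F_m\otimes F_{m'})$. A \emph{module} is an additive presheaf on $\sA$. It consists of graded $\KMW_*(F_m)$-modules $M(F_m)$ with restrictions and transfers. For $X\in\sC$, each $\pi_nX$ is a module.

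\begin{defn}\label{def:box}
For a module $M$, let $K\boxtimes M$ be the quotient of the graded group $\bigoplus_m\KMW_*(k_m)\otimes M(F_m)$ by the relations
\begin{gather*}
x\eta\otimes y=x\otimes\eta y,\qquad x[\zeta]\otimes y=x\otimes[\zeta]y,\\
f_*x\otimes y=x\otimes f^*y,\qquad f^*x\otimes y=x\otimes f_*y .
\end{gather*}
Here $\zeta\in\mu_{2^\infty}(F_m)$, and $f^*$ and $f_*$ are the restriction and transfer along any map of $\Gamma$-sets $f:\Gamma/\Gamma_{m'}\to\Gamma/\Gamma_m$.
\end{defn}

Elements of negative degree in $\KMW_*$ are multiples of $\eta$. So $K\boxtimes M$ is generated by tensors with $\deg x\ge0$. For $X\in\sC$, the formula $x\otimes y\mapsto\mathrm{tr}_{k_m/k}(x\cdot Gy)$ defines a map
\[\theta:K\boxtimes\pi_nX\to\pi_n(GX)(k).\]
Call $M$ \emph{bounded} if it is killed by a power of $2$ and $M_j=0$ for $j\gg0$.

\begin{prop}\label{prop:kun}
The functor $K\boxtimes-$ is exact on bounded modules, and $\theta$ is bijective for $X=\MSp/2^e$.
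\end{prop}

\begin{proof}
Let $G_*$ be the right adjoint of $G$, and put $A=G_*\one$. By (A) and (D), $\pi_nA=0$ for $n<0$, and $\pi_0A(F_m)/2^e=\KMW_*(k_m)/2^e$. The map $A\wedge X\to G_*GX$ is an equivalence for $X=Y/(2^e,\eta^N)$ and for retracts of such objects. Indeed, this holds for dualizable $Y$, and both sides preserve colimits in $Y$.

By attaching cells, write $A$ as the colimit of a sequence with layers $\Sigma^iA_i$, $i\ge0$, where each $A_i$ is a sum of objects of $\sA$. For $P\in\sA$ put $(P\otimes M)_j=M(P^\vee\wedge\Gm^{\wedge-j})$, and extend this to sums. The filtration gives a convergent spectral sequence
\begin{equation}\label{eq:ss}
H_i(A_\bullet\otimes\pi_nX)\Longrightarrow\pi_{n+i}(A\wedge X)(\F_q).
\end{equation}
Symbols of elements of odd order vanish $2$-locally. So $\sA$ is $2$-locally generated by the operations in Definition \ref{def:box}. Hence $H_0(A_\bullet\otimes M)=K\boxtimes M$ when a power of $2$ kills $M$, and the edge map of \eqref{eq:ss} is $\theta$.

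Let $\bar\sA=\sA/(2,\eta)$. Apply \eqref{eq:ss} to $X=\kappa\wedge\Spec F_{m+}$ for all $m$. Since $G\kappa=\kappa$, we find that $A_\bullet/(2,\eta)$ is a projective resolution of the $\bar\sA$-module $F_m\mapsto H^*(k_m,\Z/2)$.

We claim that this module is flat. By (C), $\bar\sA$ is the full additive subcategory of the derived category of discrete $\F_2[\Gamma]$-modules generated by the shifts of the $\F_2[\Gamma/\Gamma_m]$. Our module is represented by the Galois cochain complex of $k_\infty$. That complex is a sum of shifts of its cohomology modules, because $\Gamma$ has cohomological dimension one. The functors $\Ext^i_\Gamma(\F_2[\Gamma/\Gamma_m],-)$ preserve filtered colimits. By Lemma \ref{lem:perm}, the module is thus a filtered colimit of representable ones, which proves the claim.

Hence $H_i(A_\bullet\otimes M)=0$ for $i>0$ if $M$ is killed by $2$ and $\eta$. By extensions, the same holds if $M$ is killed by powers of $2$ and $\eta$. So $K\boxtimes-$ is exact on such modules, and \eqref{eq:ss} shows that $\theta$ is bijective for $X=\MSp/(2^e,\eta^N)$.

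It remains to remove $\eta^N$. We have $\KMW_i(k_m)/2^e=0$ for $i>d$. So when a power of $2$ kills $M$, the group $(K\boxtimes M)_j$ depends only on the part of $M$ in degrees $\ge j-d-1$. Let $M'\subset M$ be bounded. For large $N$, this inclusion agrees in those degrees with the inclusion of the image of $M'$ in $M/\eta^NM$. This gives left exactness, and right exactness is clear.

Finally, by Lemma \ref{lem:towers}(2), the map $\pi_n(\MSp/2^e)\to\pi_n(\MSp/(2^e,\eta^N))$ is bijective in degrees $\ge j-d-1$ for large $N$, simultaneously over $k$ and all $F_m$. The claim about $\theta$ follows.
\end{proof}

\subsection{The presentation and its consequences}

\begin{thm}\label{thm:pres}
For every non-exceptional field $k$, the formula $x\otimes y\mapsto\mathrm{tr}_{k_m/k}(x\cdot\iota y)$ induces an isomorphism
\[\Big(\bigoplus_{m\ge0,\ j\in\Z}\KMW_j(k_m)\otimes R_{2n+j,n+j}(q^{2^m})\Big)\Big/\!\sim\ \ \xrightarrow{\ \cong\ }\ \MSp^{-n}(k)\otimes\Z_2 .\]
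The relations are those of Definition \ref{def:box}, and the groups $R$ are given by Proposition \ref{prop:top}.
\end{thm}

Since $\iota$ is multiplicative, the projection and double coset formulas determine the ring structure.

\begin{proof}
Both sides commute with filtered colimits of fields, so we may define and study the map for finitely generated $k$. Consider the modules $M=\pi_n\MSp^\wedge_2$ and $M'=\pi_{n-1}\MSp^\wedge_2$. The source of our map is $D=(K\boxtimes M)_{-n}$. By Lemma \ref{lem:bound} and (D), its target is $N=\pi_{2n,n}(\widehat\MSp)(k)$, and $N=\lim N/2^e$.

Apply Proposition \ref{prop:kun} to the sequence of bounded modules $0\to M/2^e\to\pi_n(\MSp/2^e)\to M'[2^e]\to0$. We get exact sequences
\[0\to D/2^e\to\pi_{2n,n}(\MSp/2^e)(k)\to(K\boxtimes M'[2^e])_{-n}\to0 .\]
The last group is generated by tensors involving only the $M'_j$ with $j\le-n$. By Lemma \ref{lem:bound}, one power of $2$ kills all these groups, for all $m$. The transition maps in $e$ are multiplication by $2$ on $M'$, so the last terms form a pro-zero tower. Likewise, the inclusions $N/2^e\to\pi_{2n,n}(\MSp/2^e)(k)$ have pro-zero cokernels. Hence $\lim D/2^e\cong N$.

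It remains to show that $D$ is $2$-adically complete. By Lemma \ref{lem:bound} and Proposition \ref{prop:retract}, there is an integer $c$, independent of $m$, with the following properties. The number $2^c$ kills $I\subset\GW(k)$ and the groups $M_j(F_m)$ for $j<-n$, and it multiplies $M_{-n}(F_m)$ into the image of $M_{-n}(F_0)$. The transfer relation then gives $2^{2c}D\subset1\otimes M_{-n}(F_0)$, which is a finitely generated $\Z_2$-module. So $D$ is the sum of a finitely generated free $\Z_2$-module and a group of bounded exponent, and is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Part (4) is Theorem \ref{thm:pres} together with Lemma \ref{lem:bound}. All our identifications commute with the maps to $\L\otimes\Z_2$. By that lemma and its topological analogue, it suffices to prove the other parts after tensoring with $\Z_2$.

The homomorphism in (1) is $\MSp^*(k)\to\MSp^*(\bar k)\cong\Omega_{2*}$. Its kernel lies in $\ker\Phi_*$, and so has bounded $2$-power exponent in each degree. For a finite field, Proposition \ref{prop:top} with $j=0$ gives both its image and its kernel. This proves (2).

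For general $k$, the image is Galois invariant. By Lemma \ref{lem:galois} it is therefore contained in the stated subgroup. Conversely, the operators $u^{-n}\psi^u$ act trivially on $\Omega_{2n}\otimes\Z_2$ modulo its finite torsion subgroup, so they act through a finite quotient of $\Z_2^\times$. A class fixed by the image of $\chi$ is thus fixed by some $\Gamma_m$ containing that image. It lifts to $R_{2n,n}(q^{2^m})$. Since $k$ is then a factor of $k_m$, the map $\iota$ lifts the class to $k$.

For (3), each $k_m$ is a product of copies of $k$ indexed by $\Gamma/\Gamma_m$. The restriction and transfer relations collapse the sum in Theorem \ref{thm:pres} to
\[\bigoplus_{j\in\Z}\KMW_j(k)\otimes\colim_mR_{2n+j,n+j}(q^{2^m}).\]
For $j\ge0$ the colimit is $\Omega_{n,j}\otimes\Z_2$, by Lemma \ref{lem:bound} and Proposition \ref{prop:top} for $F_\infty$. Over $k$ and over $F_\infty$ we have $h=2$, $2\eta=0$ and $[a^2]=2[a]$. So $[\zeta]$ is infinitely $2$-divisible and $\eta[\zeta]=0$. Both sides of each relation involving $[\zeta]$ therefore vanish: either $\deg x\geq0$ and $y$ is torsion, or $x$ is a multiple of $\eta$. For $j<0$ we have $\KMW_j(k)=\eta^{-j}\,\GW(k)/2$, and the $\eta$-relations eliminate these summands without adding relations. This proves the first formula.

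If $k$ is quadratically closed, then $\GW(k)=\Z$ and $\KMW_j(k)$ is $2$-divisible for $j\ge1$. The formula reduces to $\Omega_{2n}$, which completes (1).

Finally, suppose that $\cd_2k<\infty$. Choose symbols lifting a basis of $\KM_*(k)/2$, and let $P$ be the free graded $\Z[\eta]/(2\eta)$-module on them. The group $\KM_j(k)/2^e$ is the $2^e$-torsion of the divisible group $H^j(k,\Q_2/\Z_2(j))$. So it is free over $\Z/2^e$, on the symbols of degree $j$. The powers of $I$ eventually vanish, so by the Milnor conjecture the symbols of degree $>j$ give an $\F_2$-basis of $I^{j+1}$. Morel's sequence
\[0\to I^{j+1}\to\KMW_j(k)\to\KM_j(k)\to0\]
stays exact modulo $2^e$, because the composite $I^{j+1}\to\KMW_j(k)\to W(k)$ is injective and $2W(k)=0$. Thus $P/2^e\cong\KMW_*(k)/2^e$ in non-negative degrees, and $P_0\cong\GW(k)$. Substituting $P$ in the first formula gives the second.
\end{proof}

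\begin{proof}[Proof of Corollary \ref{cor:C}]
Botvinnik and Kochman \cite{BK} proved that the groups $\Omega_{4i+1}$ contain elements of arbitrarily large $2$-power order.

For $k=\C((t))$ we have $\cd_2k=1$, and $k^\times$ is the product of $t^\Z$ and a divisible group. Theorem \ref{thm:B}(3) gives the decomposition, with second summand $[t]\otimes\Omega_{2n+1}$. The classes $[t]\otimes2y$ vanish over $\bar k$ and are killed by $\eta$. This proves (1).

For (2), choose an even $n$ with $2\Omega_{2n+1}\neq0$. The operators $u^{-n}\psi^u$ act on $\Omega_{2n}\otimes\Z_2$ and $\Omega_{2n+1}$ through a finite quotient of $\Z_2^\times$, and $u=-1$ acts trivially. Let $q\equiv-1\pmod{2^N}$ be prime, with $N$ large. By Theorem \ref{thm:B}(1) and (2), $\MSp^{-n}(\F_q)$ is an extension of $\Omega_{2n}$ by the whole group $\Omega_{2n+1}$. Its torsion subgroup is thus strictly larger than that of
\[\bigoplus_j\KM_j(\F_q)\otimes\Omega_{n,j}=\Omega_{2n}\oplus\Omega_{2n+1}/2.\qedhere\]
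\end{proof}

\end{document}
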